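# Sharp stability constants for recovering a convolution perturbation of the Sturm–Liouville operator from its spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buterin proved that the convolution kernel in a perturbed Sturm–Liouville problem is a Lipschitz function of the potential and the spectrum on every ball of radius $r$, with an unspecified constant $C_r$. We show that the best constant satisfies $\log C_r\asymp r$ as $r\to\infty$. With separate radii $R$ for the potential and $r$ for the spectrum, its logarithm has order $R+\sqrt r$, and for fixed $R$ it equals $\pi\sqrt r+O(r^{2/5})$. We also extend global solvability and uniform stability from $L_2$ potentials to finite complex measures, and show that the inverse map is holomorphic.

## 1. Introduction

Consider the problem
$$
-y''+qy+\int_0^xM(x-t)y(t)\,dt=\lambda y,\qquad y(0)=y(\pi)=0, \tag{1}
$$
with complex coefficients and $M\in X:=\{f:(\pi-t)f\in L_2(0,\pi)\}$. Write $\|\cdot\|_2$ for the norm of $L_2(0,\pi)$ or $\ell_2$, and put
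$$
\|f\|_{(\gamma)}=\|e^{-\gamma t}(\pi-t)f\|_2,\qquad \|f\|_X=\|f\|_{(0)}.
$$
Let $S(x,\lambda)$ solve the equation in (1) with $S(0)=0$ and $S'(0+)=1$. The *spectrum* is the sequence of zeros, with multiplicities, of $\Delta_{q,M}(\lambda)=S(\pi,\lambda)$. The inverse problem is to find $M$ from $q$ and the spectrum.

### Known results

For $q\in L_2$ the spectrum has the form
$$
\lambda_n=n^2+\frac1\pi\int_0^\pi q\,dx+\nu_n,\qquad \nu\in\ell_2 .
$$
Yurko [1] proved uniqueness, local solvability and local stability. Buterin [2] proved that every sequence of this form is a spectrum. The strongest stability result is Buterin's theorem [3, Theorem 3]: there is a finite $K$ such that
$$
\|M-\tilde M\|_X\le K\big(\|\nu-\tilde\nu\|_2+\|q-\tilde q\|_2\big) \tag{2}
$$
whenever $\|q\|_2,\|\tilde q\|_2\le R$ and $\|\nu\|_2,\|\tilde\nu\|_2\le r$. Let $K(R,r)$ be the least such constant. The optimal value of the constant in [3] is $C_r=K(r,r)$.

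Related uniform estimates, also with unspecified constants, are known for $-y''+M*y'$ [4] and for recovering sine-type functions from their zeros [5]. Polyakov [6] recently obtained explicit local constants for operator perturbations of small norm, under a non-degeneracy condition. To my knowledge, no upper or lower bound for the growth of $K$ has been published.

### New results

Let $\mathfrak M$ be the space of finite complex Borel measures on $(0,\pi)$, with the total variation norm $\|q\|_1$. It contains $L_1$ and all $\delta$-potentials. For $q\in\mathfrak M$, equation (1) is understood in distributions, with $y$ continuous. Put
$$
q_n=\frac2\pi\int\sin^2nx\;q(dx).
$$
Throughout, $C$ and $c$ denote positive absolute constants.

**Theorem 1.** (a) *Let $q\in\mathfrak M$. A sequence is the spectrum of (1) for some $M\in X$ if and only if it can be numbered so that*
$$
\lambda_n=n^2+q_n+\kappa_n\quad(n\ge1),\qquad\kappa\in\ell_2. \tag{3}
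$$
*The kernel $M=\mathcal M(q,\kappa)$ is unique, and $\mathcal M:\mathfrak M\times\ell_2\to X$ is holomorphic.*

(b) *Let $\|q\|_1,\|\tilde q\|_1\le R$ and $\|\kappa\|_2,\|\tilde\kappa\|_2\le r$. Then, with $\gamma=\sqrt r+C(1+R+r^{2/5})$,*
$$
\|\mathcal M(q,\kappa)-\mathcal M(\tilde q,\tilde\kappa)\|_{(\gamma)}\le C\gamma^2\big(\|\kappa-\tilde\kappa\|_2+\|q-\tilde q\|_1\big).
$$

**Theorem 2.** *For all $R\ge0$ and $r\ge1$,*
$$
c\max\big\{r^{-9/4}e^{\pi\sqrt r},\;e^{cR}\big\}\le K(R,r)\le\exp\big(\pi\sqrt r+C(R+r^{2/5})\big).
$$
*In particular:*

- *$e^{cr}\le C_r\le e^{Cr}$ for large $r$;*
- *$\log K(R,r)\asymp R+\sqrt r$ as $R+r\to\infty$;*
- *$\log K(R,r)\sim\pi\sqrt r$ as $r\to\infty$ with $R=o(\sqrt r)$.*

The optimal coefficient of $R$ is not determined here. The lower bound in $R$ uses complex potentials, as allowed in [3].

The proofs do not rely on [1–5]. We first change the spectral parameter to obtain an approximate kernel. We then correct it by a continuation argument with a moving exponential weight, a device familiar from the abstract Cauchy–Kovalevskaya theorem. Sections 5 and 6 prove the two lower bounds.

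## 2. The characteristic function

Let $*$ denote convolution over $(0,x)$. For $\operatorname{Re}p\ge0$ put
$$
s(x)=s(x,-p^2)=\frac{\sinh px}{p},\qquad\text{so that}\quad |s(x)|\le e^{x\operatorname{Re}p}\min(x,|p|^{-1}).
$$
For a function $\Phi(p)$ define
$$
[\Phi]_\gamma^2=\frac1{2\pi}\int_{\mathbb R}|\Phi(\gamma+iy)|^2dy,\qquad \langle\Phi\rangle_\gamma=[p^2e^{-\pi p}\Phi]_\gamma .
$$
By Plancherel's theorem, $[\int_0^\infty e^{-pt}v\,dt]_\gamma=\|e^{-\gamma t}v\|_{L_2(0,\infty)}$. In particular $[1/p]_\gamma=(2\gamma)^{-1/2}$. Taking the periodic function $v=\sum\kappa_n\cos nt$ gives
$$
\Big[\sum_n\frac{p\,\kappa_n}{n^2+p^2}\Big]_\gamma\le C\|\kappa\|_2\qquad(\gamma\ge1). \tag{4}
$$
If $\operatorname{Re}p\ge\gamma\ge1$, one of $|p\pm in|$ is at least $|p|$, and the other is at least $(\gamma^2+(n-|\operatorname{Im}p|)^2)^{1/2}$. Hence
$$
|n^2+p^2|\ge\gamma|p|,\qquad \sum_n\frac1{|n^2+p^2|^2}\le\frac C{\gamma|p|^2},\qquad \sum_n\frac1{|n^2+p^2|^4}\le\frac C{\gamma^3|p|^4}. \tag{5}
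$$

At $\lambda=-p^2$ we have $S=s+s*(qS+M*S)$. In the norm $\sup_x e^{-\beta x}|y(x)|$, $\beta\ge0$, the operator $y\mapsto s*(qy+M*y)$ has norm at most
$$
\Big(\|q\|_1+\int_0^\pi(\pi-t)|M|\,dt\Big)\sup_xe^{-\beta x}|s(x)|.
$$
Taking $\beta$ large shows that the Neumann series converges uniformly for bounded $(\lambda,q,M)$. Thus $S$ is holomorphic in these variables. Taking $\beta=\operatorname{Re}p$ gives, uniformly for bounded $(q,M)$,
$$
\Delta_{q,M}=\Delta^0_q+LM+O\big(e^{\pi\operatorname{Re}p}(1+|p|)^{-3}\big), \tag{6}
$$
where
$$
\Delta_q^0=s(\pi)+\int s(\pi-x)s(x)\,q(dx),\qquad Lf=(s*f*s)(\pi).
$$
The Dirichlet Green function on the diagonal is $s(x)s(\pi-x)/s(\pi)=\frac2\pi\sum\sin^2nx/(n^2+p^2)$. So for $\operatorname{Re}p\ge1$,
$$
\Delta^0_q(-p^2)=s(\pi)(1+\psi),\qquad \psi(p)=\sum_n\frac{q_n}{n^2+p^2},\qquad|\psi|\le\frac{C\|q\|_1}{|p|}. \tag{7}
$$

Let $\mathcal P$ consist of the entire functions $F$ for which $p^2F(-p^2)$ has exponential type at most $\pi$ and is square integrable on $\operatorname{Re}p=1$. By the Paley–Wiener theorem, these are exactly the functions with
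$$
p^2F(-p^2)=\int_0^\pi u'(t)\cosh p(\pi-t)\,dt,\qquad u\in H^1_0(0,\pi).
$$
For $v\in L_2(0,x)$, the function $2e^{-px}\int_0^xv(t)\cosh p(x-t)\,dt$ is the Laplace transform of the even extension of $v$ about $x$ to $(0,2x)$. Therefore
$$
\tfrac12\|e^{-\gamma t}v\|_{L_2(0,x)}\le\Big[e^{-px}\int_0^xv(t)\cosh p(x-t)\,dt\Big]_\gamma\le\|e^{-\gamma t}v\|_{L_2(0,x)}. \tag{8}
$$
In particular, the norms $\langle F(-p^2)\rangle_\gamma$, $\gamma\ge1$, are equivalent and make $\mathcal P$ a Hilbert space.

The next lemma is a weighted form of the Hardy-inequality argument in [3, Remark 1].

**Lemma 1.** *$L:X\to\mathcal P$ is an isomorphism. For $\gamma\ge1$ and $w=s*f*s$,*
$$
\sup_{0\le x\le\pi}[p^2e^{-px}w(x)]_\gamma\le C\|f\|_{(\gamma)},\qquad\|f\|_{(\gamma)}\le C\langle (Lf)(-p^2)\rangle_\gamma .
$$

*Proof.* We have
$$
(s*s)(x)=-\partial_\lambda s(x,\lambda)=\frac12\int_0^x\xi s(\xi)\,d\xi. \tag{9}
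$$
Put $u_x(t)=\frac{x-t}2\int_0^tf$. Hardy's inequality gives $\|e^{-\gamma t}\int_0^tf\|_2\le2\|f\|_{(\gamma)}$. Hence $u_x\in H^1_0(0,x)$ and $\|e^{-\gamma t}u_x'\|_{L_2(0,x)}\le\frac32\|f\|_{(\gamma)}$. By (9) and integration by parts,
$$
p^2w(x)=p^2\int_0^xu_x(t)s(x-t)\,dt=\int_0^xu_x'(t)\cosh p(x-t)\,dt .
$$
Now (8) gives the first estimate.

Conversely, every $u\in H_0^1(0,\pi)$ equals $u_\pi$ for exactly one $f\in X$, given by
$$
(\pi-t)f=2u'+\frac{2u}{\pi-t}.
$$
On $(0,\pi-1/\gamma)$ use $(\pi-t)^{-1}\le\gamma$ and Young's inequality $\|e^{-\gamma t}u\|_2\le\gamma^{-1}\|e^{-\gamma t}u'\|_2$. On $(\pi-1/\gamma,\pi)$ the weight varies by a factor $e$, and Hardy's inequality applies because $u(\pi)=0$. Thus $\|f\|_{(\gamma)}\le C\|e^{-\gamma t}u'\|_2$, and (8) finishes the proof. ∎

Define
$$
\Pi_{q,\kappa}(\lambda)=\pi\prod_{n\ge1}\frac{n^2+q_n+\kappa_n-\lambda}{n^2}.
$$

**Lemma 2.** *The maps $\mathcal A(q,M)=\Delta_{q,M}-\Delta_q^0$ and $\mathcal B(q,\kappa)=\Pi_{q,\kappa}-\Delta^0_q$ are holomorphic with values in $\mathcal P$. The spectrum of (1) has the form (3), and for every such numbering $\Delta_{q,M}=\Pi_{q,\kappa}$.*

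*Proof.* Both maps are holomorphic after evaluation at any $\lambda$. Evaluations are continuous and separate points of $\mathcal P$, so it suffices to prove local boundedness in $\mathcal P$. For $\mathcal A$ this follows from (6) and Lemma 1.

Comparison with the product for $\sinh$ shows that $\Pi_{q,\kappa}(-p^2)$ has type at most $\pi$. Also
$$
\Pi_{q,\kappa}(-p^2)=s(\pi)\prod_n\Big(1+\frac{q_n+\kappa_n}{n^2+p^2}\Big).
$$
On $\operatorname{Re}p=1$ we have $\sum|n^2+p^2|^{-1}\le C|p|^{-1}\log(2+|p|)$. Hence, by (7), on this line
$$
\mathcal B(q,\kappa)=s(\pi)\sum_n\frac{\kappa_n}{n^2+p^2}+O\big(|p|^{-3}\log^2(2+|p|)\big),
$$
uniformly for bounded $(q,\kappa)$. Local boundedness follows from (4).

Next, $g(\rho):=\rho^2\Delta_{q,M}(\rho^2)-\rho\sin\pi\rho$ is $O(e^{\pi|\operatorname{Im}\rho|})$. Rouché's theorem gives $\lambda_n=\rho_n^2$, $n\ge1$, with $\rho_n=n+O(1/n)$. Since $g'$ is bounded in horizontal strips,
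$$
0=(-1)^n\tfrac\pi2(\lambda_n-n^2)+g(n)+O(1/n).
$$
Here $g(n)=-(-1)^n\frac\pi2q_n+n^2\mathcal A(q,M)(n^2)$, and the last terms are cosine coefficients of an $L_2$ function. This proves (3). By Hadamard's theorem, $\Delta_{q,M}/\Pi_{q,\kappa}$ is constant. It tends to $1$ as $\lambda\to-\infty$. ∎

The inverse problem is therefore the equation $\mathcal A(q,M)=\mathcal B(q,\kappa)$.

## 3. Changing the spectral parameter

Let $J_{q,M}:X\to\mathcal P$ be the derivative of $\Delta_{q,M}$ with respect to $M$. Let $\gamma\ge1$. Suppose $M=h+k$ on $(0,\pi)$, where $h\in L_{2,\mathrm{loc}}[0,\infty)$, $k\in X$, and
$$
b=b_\gamma(q,h,k):=\|q\|_1+\int_0^\infty(t+\gamma^{-1})e^{-\gamma t}|h|\,dt+\int_0^\pi(\pi-t)e^{-\gamma t}|k|\,dt
$$
is finite. For $\operatorname{Re}p=\gamma$ put
$$
H(p)=\int_0^\infty e^{-pt}h(t)\,dt,\qquad\mu=\mu(p)=-p^2+H(p).
$$
We evaluate $S$ at $\lambda=\mu$, while $s$ still denotes $\sinh(px)/p$. The gain is the factor $t+\gamma^{-1}$ in $b$, which allows $h$ to be large near $0$.

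**Lemma 3.** *There is an absolute $\delta\in(0,\frac12)$ such that $b\le\delta\gamma$ implies the following.*

(i) *For all $f\in X$,*
$$
\langle (J_{q,M}f)(\mu)-(Lf)(-p^2)\rangle_\gamma\le\tfrac12\langle (Lf)(-p^2)\rangle_\gamma,\qquad \|f\|_{(\gamma)}\le C\langle(J_{q,M}f)(\mu)\rangle_\gamma .
$$

(ii) *If $k=0$, $0<d\le\gamma$ and $B=\|e^{-(\gamma-d)t}h\|_{L_2(0,\infty)}$, then*
$$
\langle\Delta_{q,h}(\mu)-\Delta_q^0(-p^2)\rangle_\gamma\le C\big(B/d+b^2\gamma^{-1/2}\big).
$$

*Proof.* The equation reads $S''-p^2S=qS+M*S-HS$. Thus
$$
S=s+TS,\qquad Ty=s*(qy)+W*y,\qquad W=W_h+k*s,
$$
where $W_h=h*s-Hs$. Direct computation gives
$$
2pe^{-px}W_h(x)=-\int_x^\infty he^{-pt}dt-\int_0^xhe^{-p(2x-t)}dt+e^{-2px}\int_0^\infty he^{-pt}dt. \tag{10}
$$
Also $|pe^{-px}(k*s)(x)|\le\int_0^xe^{-\gamma t}|k|\,dt$. Take absolute values under the integrals and integrate in $x$. This yields a function $g\ge0$, independent of $\operatorname{Im}p$, with
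$$
|pe^{-px}W(x)|\le g(x),\qquad\|q\|_1+\int_0^\pi g\le b .
$$
Consequently
$$
|e^{-px}Ty(x)|\le\frac1{|p|}\int_0^x|e^{-pt}y(t)|\,\big(|q|(dt)+g(x-t)\,dt\big). \tag{11}
$$
For fixed $p$, the operator $T$ therefore has norm at most $b/|p|\le\frac12$ with respect to $\sup_x|e^{-px}y(x)|$. In particular $|e^{-px}S(x)|\le2/|p|$.

By (11) and Minkowski's inequality, $T$ also has norm at most $b/\gamma$ with respect to
$$
|||y|||=\sup_x\,[p^2e^{-px}y(x,p)]_\gamma .
$$
The same two bounds hold for $y\mapsto W*y$.

(i) The derivative of $S$ in the direction $f$, at fixed $\lambda$, is $\dot S=(1-T)^{-1}v$ with $v=s*f*S$. Convolving $S=s+TS$ with $s*f$ gives
$$
v=w+w*(qS)+W*v,\qquad w=s*f*s .
$$
Minkowski's inequality and the bound on $S$ give $|||w*(qS)|||\le2(b/\gamma)|||w|||$. Summing the Neumann series for $v$ and then for $\dot S$, we obtain
$$
|||\dot S-w|||\le C\frac b\gamma|||w|||\le C\frac b\gamma\langle (Lf)(-p^2)\rangle_\gamma ,
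$$
where the last step is Lemma 1. Take $x=\pi$ and $\delta$ small to get the first inequality. The second then follows from Lemma 1.

(ii) We have $S(\pi)=\Delta_q^0(-p^2)+(W_h*s)(\pi)+(T^2S)(\pi)$. The last term is at most $2b^2e^{\pi\gamma}|p|^{-3}$ in modulus, so it contributes at most $Cb^2\gamma^{-1/2}$. By Plancherel's theorem, each term on the right of (10) has $[\,\cdot\,]_\gamma$-norm at most $Be^{-dx}$. Hence
$$
\langle(W_h*s)(\pi)\rangle_\gamma\le\int_0^\pi[pe^{-px}W_h(x)]_\gamma\,dx\le\frac{3B}{2d}.\qquad∎
$$

**Corollary.** *Each $J_{q,M}:X\to\mathcal P$ is invertible, and $\mathcal A(q,\cdot)$ is injective.*

*Proof.* Take $h=0$ and $k=M$. On any fixed ball of $X$ we have $b\le\delta\gamma$ once $\gamma$ is large. Then $\|J_{q,M}L^{-1}-I\|\le\frac12$ throughout the ball, in one of the equivalent norms of $\mathcal P$. This gives invertibility. Integration along a segment gives injectivity. ∎

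## 4. Proof of Theorem 1 and the upper bound

Let $\|q\|_1\le R$ and $\|\kappa\|_2\le r$. For a small absolute $\varepsilon\in(0,1)$, put
$$
d=\varepsilon^{-1}(1+R+r^{2/5}),\qquad\sigma=\sqrt r+d .
$$
Then $R\le\varepsilon d$, $r\le\varepsilon d^{5/2}$, $r\le\sigma^2$ and $1\le d\le\sigma$. In Steps 1–3 the constants $C$ do not depend on $\varepsilon$.

**Step 1: an approximate kernel.** For $\operatorname{Re}z\ge\sigma$ define
$$
x_n=\frac{\kappa_n}{n^2+z^2},\qquad\phi(z)=\sum_n\log(1+x_n).
$$
By (5), $|x_n|\le r/\sigma^2\le1-d/\sigma$ and $\sum|x_n|^2\le r|z|^{-2}$. The power series of the logarithm gives
$$
|\log(1+x_n)-x_n|\le(1+\log(\sigma/d))|x_n|^2\le2\sqrt\sigma\,|x_n|^2 .
$$
Together with (4), (5) and the Cauchy–Schwarz inequality, this yields
$$
|z\phi(z)|\le Cr\sigma^{-1/2},\qquad\sup_{\gamma\ge\sigma}\,[z\phi(z)]_\gamma\le Cr. \tag{12}
$$
In particular $|\phi|\le C\varepsilon d\le d/4$ for small $\varepsilon$.

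Let $\operatorname{Re}p\ge\sigma+d$. By Rouché's theorem, the equation
$$
z+\phi(z)/\pi=p
$$
has exactly one solution $z=z(p)$ in $|z-p|<d/2$. It is holomorphic in $p$, and $|z-p|\le d/4\le|p|/8$. Set
$$
H(p)=p^2-z^2=(p+z)\phi(z)/\pi .
$$
Then
$$
|p||p-z|\le|H(p)|\le|z\phi(z)|\le Cr\sigma^{-1/2}. \tag{13}
$$
The disc of radius $d/2$ about $z(p)$ lies in the disc of radius $d$ about $p$. The area mean value inequality therefore gives
$$
|H(p)|^2\le Cd^{-2}\iint_{|\zeta|<d}|(p+\zeta)\phi(p+\zeta)|^2 .
$$
Integrating along vertical lines and using (12), we get $[H]_\gamma\le Cr$ for all $\gamma\ge\sigma+d$. By the Paley–Wiener theorem for a half-plane, $H$ is the Laplace transform of a function $h$ with
$$
\|e^{-(\sigma+d)t}h\|_{L_2(0,\infty)}\le Cr. \tag{14}
$$
For this $h$ we have $\mu(p)=-z(p)^2$.

**Step 2: the residual.** Let $\operatorname{Re}p=\gamma\in[\sigma+2d,\sigma+3d]$. By (14) and the Cauchy–Schwarz inequality,
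$$
b_\gamma(q,h,0)\le R+Crd^{-3/2}\le C\varepsilon d. \tag{15}
$$
For small $\varepsilon$, Lemma 3(ii) and (7) give
$$
\langle\Delta_{q,h}(\mu)-s(\pi)(1+\psi)\rangle_\gamma\le C\varepsilon d^{3/2}. \tag{16}
$$

Put $\chi(z)=(1-e^{-2\pi z})/(2z)$. Then $s(\pi)=e^{\pi p}\chi(p)$, while the definition of $z(p)$ gives
$$
\Pi_{0,\kappa}(\mu)=e^{\phi(z)}\frac{\sinh\pi z}z=e^{\pi p}\chi(z).
$$
On the segment $[p,z]$ we have $|\chi'|\le C/(\sigma|p|)$. By (13),
$$
\langle\Pi_{0,\kappa}(\mu)-s(\pi)\rangle_\gamma\le C[H]_\gamma/\sigma\le C\varepsilon d^{3/2},\qquad|\Pi_{0,\kappa}(\mu)|\le Ce^{\pi\gamma}/|p|. \tag{17}
$$

Next, $\Pi_{q,\kappa}(\mu)=\Pi_{0,\kappa}(\mu)\prod(1+y_n)$, where $y_n=q_n/(n^2+z^2+\kappa_n)$. Since $|z\pm in|\ge\frac78|p\pm in|$ and $|1+x_n|\ge d/\sigma$, we have
$$
|y_n|\le\frac{2\varepsilon\sigma}{|n^2+p^2|}\le2\varepsilon .
$$
Moreover,
$$
y_n-\frac{q_n}{n^2+p^2}=y_n\frac{H-\kappa_n}{n^2+p^2}.
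$$
So (5) and (13) give
$$
\Big|\sum_n\log(1+y_n)-\psi\Big|\le C\varepsilon\sigma\sum_n\frac{\sigma+|H|+|\kappa_n|}{|n^2+p^2|^2}\le\frac{C\varepsilon\sigma(1+r\sigma^{-3/2})}{|p|^2}\le\frac{C\varepsilon\sigma d}{|p|^2}.
$$
Since $|\psi|\le C\varepsilon d/|p|$, exponentiation yields
$$
\Big|\prod_n(1+y_n)-1-\psi\Big|\le C\varepsilon\sigma d\,|p|^{-2}.
$$
After multiplication by $\Pi_{0,\kappa}(\mu)$, this error has $\langle\cdot\rangle_\gamma$-norm at most $C\varepsilon d\sqrt\sigma$.

Let $F=\Pi_{q,\kappa}-\Delta_{q,h}$, which lies in $\mathcal P$ by Lemma 2. Combining the last bound with (16) and (17), and using $d\le\sigma$, we obtain
$$
\langle F(\mu)\rangle_\gamma\le C\varepsilon\sigma\sqrt d\qquad(\sigma+2d\le\gamma\le\sigma+3d). \tag{18}
$$

**Step 3: the correction.** Let $I$ be the set of $\theta\in[0,1]$ for which
$$
\Delta_{q,h+k_\theta}=\Delta_{q,h}+\theta F
$$
has a solution $k_\theta\in X$. By the Corollary and the inverse function theorem, $I$ is relatively open, and $k_\theta$ is unique and smooth in $\theta$. Moreover $k_0=0$ and $J_{q,h+k_\theta}\dot k_\theta=F$.

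Put $\gamma_\theta=\sigma+(2+\theta)d$ and $b(\theta)=b_{\gamma_\theta}(q,h,k_\theta)$. The function $b$ is continuous on $I$. Let $\theta_*$ be the supremum of those $\theta$ for which $[0,\theta]\subset I$ and $b\le\delta\sigma$ on $[0,\theta]$. By (15), $\theta_*>0$ for small $\varepsilon$.

For $\theta<\theta_*$, Lemma 3(i) and (18) give
$$
\|\dot k_\theta\|_{(\gamma_\theta)}\le C\varepsilon\sigma\sqrt d. \tag{19}
$$
Hence $k_\theta$ converges in $X$ as $\theta\uparrow\theta_*$, and $\theta_*\in I$. For $\theta\le\theta_*$, the Cauchy–Schwarz inequality gives
$$
\int_0^\pi(\pi-t)e^{-\gamma_\theta t}|k_\theta|\,dt
\le\int_0^\theta\|\dot k_\tau\|_{(\gamma_\tau)}\|e^{-(\gamma_\theta-\gamma_\tau)t}\|_2\,d\tau
\le C\varepsilon\sigma\int_0^\theta\frac{d\tau}{\sqrt{\theta-\tau}}\le C\varepsilon\sigma .
$$
With (15), this shows $b(\theta)\le C\varepsilon\sigma$ on $[0,\theta_*]$. Fix $\varepsilon$ so small that this is at most $\delta\sigma/2$. Openness and continuity force $\theta_*=1$.

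Thus $M=h+k_1$ satisfies $\Delta_{q,M}=\Pi_{q,\kappa}$. By (14) and (19),
$$
\|M\|_{(\sigma+3d)}\le C(r+\sigma\sqrt d)\le C\sigma^2. \tag{20}
$$

**Step 4: conclusion.** Lemma 2 gives the necessity of (3), Step 3 gives its sufficiency, and the Corollary gives uniqueness. The implicit function theorem for $\mathcal A(q,M)=\mathcal B(q,\kappa)$ shows that $\mathcal M$ is holomorphic. This proves (a).

Apply (20) with radii $R+1$ and $r+1$. On that larger set, $\|\mathcal M\|_{(\gamma)}\le C\gamma^2$ with $\gamma$ as in (b). Cauchy's estimate bounds the derivative of $\mathcal M$ by $C\gamma^2$ on the original set, which is convex. This proves (b). ∎

**The upper bound in Theorem 2.** For $q\in L_2$,
$$
\kappa_n=\nu_n+\frac1\pi\int_0^\pi q\cos2nx\,dx .
$$
So $\|\kappa\|_2\le\|\nu\|_2+\|q\|_2$ and $\|q\|_1\le\sqrt\pi\|q\|_2$, and the same inequalities hold for differences. Apply Theorem 1(b) with radii $\sqrt\pi R$ and $r+R$, and use $\|f\|_X\le e^{\pi\gamma}\|f\|_{(\gamma)}$. ∎

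## 5. The lower bound in $r$

Take $q=0$, so that $\kappa=\nu$, and let $a\ge4$. The function
$$
p(z)=z+\frac1\pi\log(1-a^2/z^2)
$$
has a holomorphic inverse $z(p)$ near infinity, and $m(p):=p^2-z(p)^2=O(1/p)$. With integrals taken over large positively oriented contours, define
$$
M(t)=\frac1{2\pi i}\oint m(p)e^{pt}dp .
$$
This is an entire function of exponential type whose Laplace transform is $m$.

**The spectrum.** On the half-line, $S(\cdot,\lambda)$ has Laplace transform $(p^2-m(p)+\lambda)^{-1}=(z^2+\lambda)^{-1}$. Substitute $p=p(z)$, note that $e^{\pi p}=e^{\pi z}(1-a^2/z^2)$, and integrate by parts:
$$
\Delta_{0,M}(\lambda)=\frac1{2\pi i}\oint\frac{e^{\pi p}\,dp}{z^2+\lambda}
=-\frac2\pi\,\partial_\lambda\,\frac1{2\pi i}\oint\frac{ze^{\pi z}(1-a^2/z^2)}{z^2+\lambda}\,dz .
$$
Evaluating the residues gives
$$
\Delta_{0,M}=\frac2\pi G',\qquad G(\lambda)=(1-\cos\pi\sqrt\lambda)(1+a^2/\lambda).
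$$
The function
$$
\frac{G'}G=\frac1{\lambda+a^2}+\sum_{j\ge1}\frac2{\lambda-4j^2}
$$
has exactly one simple zero between consecutive poles and no other zeros. Hence $\lambda_1\in(-a^2,4)$, and $\lambda_n=n^2$ for even $n$. For odd $n\ge3$ we have $\lambda_n=\rho^2$, where $|\rho-n|<1$ and
$$
\pi\tan\frac{\pi(n-\rho)}2=\frac{2a^2}{\rho(\rho^2+a^2)} .
$$
It follows that $|\kappa_n|\le Ca^2/(n^2+a^2)$ for $n\ge2$. Thus $\|\kappa\|_2^2\le(a^2+1)^2+Ca$, and $\|\kappa\|_2\le a^2+C_1$ with $C_1$ absolute.

**The size of $M$.** For $0<t<\pi$, integration by parts gives
$$
M(t)=-\frac1{2\pi i}\oint z^2e^{pt}dp=\frac1{\pi it}\oint ze^{tz}(1-a^2/z^2)^{t/\pi}dz .
$$
Collapse the contour onto $[-a,a]$. The singularity at $0$ is integrable because $t<\pi$. On the upper side of the cut, $\arg(1-a^2/z^2)=\pi\operatorname{sgn}\operatorname{Re}z$. Hence
$$
M(t)=-\frac{2\sin t}{\pi t}\int_{-a}^a|x|e^{tx}\Big(\frac{a^2}{x^2}-1\Big)^{t/\pi}dx .
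$$
The integrand is nonnegative. For $t\in[\pi-2/a,\pi-1/a]$ and $x\in[a-2,a-1]$ it is at least $ce^{\pi a}$, and $\sin t\ge c/a$. Therefore $\|M\|_X\ge ca^{-5/2}e^{\pi a}$.

For large $r$ take $a^2=r-C_1$, and compare with $\tilde M=0$, $\tilde\nu=0$ in (2). This gives
$$
K(0,r)\ge cr^{-9/4}e^{\pi\sqrt r}. \tag{21}
$$

## 6. The lower bound in $R$

Let $\ell(x)=x-\pi/2$ and $q=A\ell$ with $A\in\mathbb C$. By symmetry $\int q=0$ and all $q_n=0$, so again $\kappa=\nu$.

We first show that the inverse map has an exponentially large derivative at a point where $M=0$. We then use holomorphy to pass to spectra with $\|\kappa\|_2\le1$.

**Lemma 4.** *For $|A|\ge1$, the spectrum of (1) with $q=A\ell$ and $M=0$ can be numbered as $n^2+\kappa_n^A$, with $\|\kappa^A\|_2\le C|A|^{3/2}$.*

*Proof.* Let $\mathsf H_0=-d^2/dx^2$ with Dirichlet conditions, and let $e_n$ be its normalized eigenfunctions. Put $\mathsf H=\mathsf H_0+q$, $\beta=\|q\|_\infty$ and $N=\lceil4\beta\rceil$.

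For $0\le\theta\le1$, the spectrum of $\mathsf H_0+\theta q$ lies in the union of the discs $|\lambda-n^2|\le\beta$. By continuity, $\mathsf H$ has $N$ eigenvalues to the left of the line $\operatorname{Re}\lambda=N^2+N$, and one in each disc with $n>N$.

For $n>N$, write a normalized eigenfunction as $\alpha e_n+w$ with $w\perp e_n$. Projecting the eigenvalue equation onto $e_n^\perp$ gives
$$
\|w\|_2\le\frac{\beta}{2n-1-\beta}\le\frac\beta n\le\frac14 .
$$
Since $(qe_n,e_n)=0$, projection onto $e_n$ gives $\alpha\kappa_n^A=(qw,e_n)$. So $|\kappa_n^A|\le2\beta^2/n$, and $\sum_{n>N}|\kappa^A_n|^2\le C\beta^3$.

Let $P$ and $P_0$ be the Riesz projections of $\mathsf H$ and $\mathsf H_0$ for the first $N$ eigenvalues. Integrate the resolvent difference along the line above; a large left semicircle contributes nothing in the limit. We obtain
$$
\|P-P_0\|\le\frac1{2\pi}\int_{\mathbb R}\frac{2\beta\,dy}{N^2+y^2}\le\frac14 .
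$$
Thus $U=P_0|_{\operatorname{Ran}P}$ is a bijection onto $\operatorname{Ran}P_0$ with $\|U^{-1}\|\le2$. Moreover,
$$
U\mathsf HU^{-1}=\Lambda_0+V,\qquad\Lambda_0=\operatorname{diag}(1,4,\dots,N^2),\qquad V=P_0qU^{-1},
$$
and the Hilbert–Schmidt norm satisfies $\|V\|_{HS}\le2\beta\sqrt N$.

Following Kahan [7], write $\Lambda_0+V=\Lambda+Z$ in an orthonormal Schur basis, with $\Lambda$ diagonal and $Z$ strictly upper triangular. Comparing skew-Hermitian parts gives $\|Z\|_{HS}\le\sqrt2\|V\|_{HS}$. Hence $\|\Lambda-\Lambda_0\|_{HS}\le3\|V\|_{HS}$.

The Hoffman–Wielandt theorem [8] says that the eigenvalues of two normal matrices can be paired with $\ell_2$-distance at most the Hilbert–Schmidt norm of their difference. It gives a numbering with $\sum_{n\le N}|\kappa_n^A|^2\le C\beta^3$. ∎

Put $\mathcal D(A,\kappa)=\partial_A\mathcal M(A\ell,\kappa)$, the derivative at fixed $\kappa$, and let $f_A=\mathcal D(A,\kappa^A)$. We have $\mathcal M(A\ell,\kappa^A)=0$, and $\Pi_{A\ell,\kappa}$ does not depend on $A$. By the Corollary, $f_A$ is the unique solution of
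$$
J_{A\ell,0}\,f=-\partial_A\Delta_{A\ell,0}. \tag{22}
$$

**Lemma 5.** *There is $c_1>0$ such that $\max_{|A|=\tau}\|f_A\|_X\ge e^{c_1\tau}$ for all large $\tau$.*

*Proof.* **Step 1: reduction to a Volterra equation.** Iterating (9) gives
$$
|\partial_\lambda^js(x,\lambda)|\le\frac{(x^2/4)^j}{j!}\max_{0\le\xi\le x}|s(\xi,\lambda)| .
$$
So the power series $E=\exp(\frac{A^2}{12}\partial_\lambda^3)$ can be applied to $s$, and the series in $\partial_\lambda$ below converge absolutely and locally uniformly.

The solution of $Y_{xx}=(q-\lambda)Y$ with $Y=0$ and $Y_x=1$ at $x=\xi$ is
$$
Y(x,\xi)=E\,s\Big(x-\xi,\ \lambda-q\big(\tfrac{x+\xi}2\big)\Big). \tag{23}
$$
This is a version of the Avron–Herbst formula [9]. To check it, let $y$ be the function to which $E$ is applied. Since $s_{x\lambda}=-\frac x2s$, we have $y_{xx}=(q(x)-\lambda+\frac{A^2}4\partial_\lambda^2)y$. Now use the operator identity $E\lambda=\lambda E+\frac{A^2}4\partial_\lambda^2E$. The initial conditions hold because $E1=1$.

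Put $S(x)=Y(x,0)$ and $\Psi(x)=Y(\pi,x)$. The function $\Psi$ solves the same differential equation, with $\Psi(\pi)=0$ and $\Psi'(\pi)=-1$. Variation of constants gives
$$
J_{A\ell,0}f=\int_0^\pi f(t)\int_t^\pi\Psi(x)S(x-t)\,dx\,dt .
$$
The $x$-derivative of $\Psi'(x)S(x-t)-\Psi(x)S'(x-t)$ is $At\,\Psi(x)S(x-t)$. By (23), the inner integral therefore equals
$$
\frac{\Psi(t)-S(\pi-t)}{At}=E\,\frac{s(\pi-t,\lambda-\frac{At}2)-s(\pi-t,\lambda+\frac{At}2)}{At}.
$$

Define
$$
\mathcal Tf=\int_0^\pi f(t)s(\pi-t,\lambda)\,dt,\qquad Df(t)=\frac{\pi-t}2\int_0^tf .
$$
By (9), $-\partial_\lambda\mathcal T=\mathcal TD$ and $-\partial_\lambda s(\pi,\lambda)=\mathcal T(\frac{\pi-t}2)$. Taylor expansion in $\lambda$, together with $\Delta_{A\ell,0}=Es(\pi,\lambda)$, gives
$$
J_{A\ell,0}f=E\mathcal TD\sum_{k\ge0}\frac{(A/2)^{2k}}{(2k+1)!}D^{2k}(t^{2k}f),\qquad-\partial_A\Delta_{A\ell,0}=\frac A6E\mathcal TDg_0,
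$$
where $g_0=D(\frac{\pi-t}2)=t(\pi-t)(2\pi-t)/8$. Hence (22) is solved by
$$
f_A=\frac A6\sum_{n\ge0}\Big(\frac A2\Big)^{2n}g_n,\qquad g_n=-\sum_{k=1}^n\frac{D^{2k}(t^{2k}g_{n-k})}{(2k+1)!}\quad(n\ge1). \tag{24}
$$
The series converges for all $A$. Indeed, since $\sum_{k\ge1}1/(2k+1)!<1$, induction gives $|g_n(t)|\le\pi^{4n+3}t^{2n}/(2n)!$ on $[0,\pi]$.

**Step 2: one coefficient of $g_n$.** By induction, $g_n$ is a polynomial of degree at most $6n+3$ of the form
$$
g_n(t)=(\pi/2)^{2n+2}\alpha_nt^{4n+1}+\text{higher powers},
$$
where the numbers $\alpha_n$ are determined by
$$
\alpha_0=1,\qquad\sum_{j=0}^n\frac{(2n+2j+1)!}{(2n-2j+1)!}\,\alpha_j=0\quad(n\ge1). \tag{25}
$$
We claim that, in terms of Bernoulli numbers,
$$
\alpha_j=\frac{12B_{2j+2}}{(2j)!\,(2j+2)!}. \tag{26}
$$
This is correct for $j=0$. To verify the recurrence, use the shifted Legendre polynomials
$$
Q_m(x)=\sum_{i=0}^m\binom mi\binom{m+i}i(-x)^i .
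$$
They are orthogonal on $(0,1)$, with $\int_0^1Q_m^2=1/(2m+1)$ and $Q_m(1-x)=(-1)^mQ_m(x)$.

For $n\ge1$ let $\varphi(x)=\int_0^xQ_{2n+1}$. Orthogonality gives $\varphi(0)=\varphi(1)=\int_0^1\varphi=0$. Also
$$
\varphi^{(2j+1)}(0)=-\varphi^{(2j+1)}(1)=\frac{(2n+2j+1)!}{(2n-2j+1)!\,(2j)!}\qquad(0\le j\le n).
$$
The Euler–Maclaurin formula for the polynomial $\varphi$ reads
$$
\sum_{j=0}^n\frac{B_{2j+2}}{(2j+2)!}\big(\varphi^{(2j+1)}(1)-\varphi^{(2j+1)}(0)\big)=0 .
$$
This is (25) for the numbers (26), which proves the claim.

Since $|B_{2n+2}|\ge2(2n+2)!/(2\pi)^{2n+2}$, the coefficient of $t^{4n+1}$ in $g_n$ has modulus at least $16^{-n}/(2n)!$.

**Step 3: conclusion.** The coefficients of $Q_i$ are at most $8^i$ in modulus. Expanding in the $Q_i$ shows that every coefficient of a polynomial $g$ of degree at most $m$ is bounded by $C^{m+1}\|g\|_{L_2(0,1)}\le C^{m+1}\|g\|_X$. Hence $\|g_n\|_X\ge c^{2n}/(2n)!$ for $n\ge1$.

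Cauchy's inequality applied to (24) gives, for $\tau\ge6$ and every $n\ge1$,
$$
\max_{|A|=\tau}\|f_A\|_X\ge\frac{(c\tau/2)^{2n}}{(2n)!}\ge\Big(\frac{c\tau}{4n}\Big)^{2n}.
$$
Take $n=\lfloor c\tau/(4e)\rfloor$. ∎

**End of the proof of Theorem 2.** Theorem 1 gives
$$
\|\mathcal D(A,\kappa)\|_X\le\exp\big(C(1+|A|+\|\kappa\|_2^{1/2})\big). \tag{27}
$$
For large $\tau$ choose $A$ with $|A|=\tau$ and $\|f_A\|_X\ge e^{c_1\tau}$. For a constant $\eta>0$, consider
$$
\Phi(\zeta)=\mathcal D\big(e^{-\eta\zeta}A,\ \tau^\zeta\kappa^A\big),\qquad-2\le\operatorname{Re}\zeta\le\tfrac14 .
$$
This $X$-valued function is holomorphic and bounded in the strip, and $\Phi(0)=f_A$.

On $\operatorname{Re}\zeta=\frac14$, Lemma 4 and (27) give
$$
\|\Phi\|_X\le\exp\big(C(1+e^{-\eta/4}\tau+\tau^{7/8})\big).
$$
Fix $\eta$ so large that this is at most $e^{c_1\tau/2}$ for all large $\tau$. By the maximum principle for bounded holomorphic functions in a strip,
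$$
\sup_{\operatorname{Re}\zeta=-2}\|\Phi(\zeta)\|_X\ge e^{c_1\tau}.
$$

On $\operatorname{Re}\zeta=-2$ we have $\|\tau^\zeta\kappa^A\|_2\le C\tau^{-1/2}\le1$ and $|e^{-\eta\zeta}A|=e^{2\eta}\tau$. With $R=2e^{2\eta}\tau\|\ell\|_2$, estimate (2) therefore bounds $\|\Phi\|_X$ on this line by $K(R,1)\|\ell\|_2$. Thus
$$
K(R,1)\ge e^{cR}\quad\text{for all large }R. \tag{28}
$$

Finally, $K$ is nondecreasing in both arguments, and $K(0,1)>0$. After decreasing $c$, (21) and (28) give the stated lower bound for all $R\ge0$ and $r\ge1$. ∎
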